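\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}

\begin{document}
\title[Sharp Helly-type theorems for monotone maps]
{Sharp Helly-type theorems for semi-monotone sets and monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Gabrielov and Vorobjov proved a Helly-type theorem for graphs of monotone
maps in $\R^n$, with hypotheses on all subfamilies of at most $n+1$ sets.
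We find the optimal subfamily sizes for graphs of dimension at most $d$, for every $d\le n$.
If all intersections of at most $\min(n,d+1)$ members are empty or graphs of
monotone maps, then so are all intersections. The Helly number for the property
of meeting in dimension at least $p$ is then $d+1$, except when $p=0$ and $d<n$,
where it is $d+2$. We prove colorful and fractional versions as well. Outside the
exceptional case, we determine the exact maximum number of subfamilies, with
prescribed numbers of members of each color, that meet in dimension at least $p$,
given a bound on the size of monochromatic such subfamilies. The maximum is
attained by convex polytopes, so the same problem is also solved for convex sets.
\end{abstract}
\maketitle

\section{Introduction}

Semi-monotone sets and monotone maps were introduced by Basu, Gabrielov and
Vorobjov \cite{BGV,BGV2012} as a tool for cutting sets definable in an o-minimal
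structure over $\R$ into regular cells. For brevity we call the graph of a monotone
map a \emph{monotone graph}; the definition is recalled in Section~\ref{sec:helly}.
Non-empty semi-monotone sets are monotone graphs, and so are non-empty bounded
definable convex sets that are open in their affine hulls.

Every monotone graph is a topological cell, but two of them may meet in a
disconnected set. A Helly-type theorem therefore needs an assumption on the shape of
small intersections, in addition to their non-emptiness. We determine
how many sets each of these assumptions has to involve. We then count how many
subfamilies can intersect when the conclusion fails.

\begin{notation}
Write $[m]=\{1,\dots,m\}$ and $\dim\emptyset=-1$. Let $\F=(\bF_i)_{i\in I}$ be a
finite family of definable subsets of $\R^n$, $n\ge1$. For non-empty $J\subset I$ put
$\F_J=\bigcap_{j\in J}\bF_j$. For $p\ge0$ consider the simplicial complex
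\[
K_p(\F)=\{\emptyset\}\cup\{J\subset I\mid J\neq\emptyset,\ \dim\F_J\ge p\}.
\]
Thus $K_0(\F)$ is the nerve of $\F$. Homology has rational coefficients.
A complex is \emph{$\lambda$-Leray} if the reduced homology of each of its induced
subcomplexes vanishes in all degrees $j\ge\lambda$.
\end{notation}

Our starting point is the following result.

\begin{theorem}[\cite{BGVHelly}]\label{th:old}
Suppose that $\F_J$ is a monotone graph of dimension at least $p$ whenever
$1\le|J|\le n+1$. Then $\F_I$ is a monotone graph of dimension at least $p$.
\end{theorem}

We sharpen it as follows.

\begin{theorem}\label{th:main}
Let $0\le p\le d\le n$, and put
\[
h=\min(n,d+1),\qquad
\lambda=\begin{cases} d+1&\text{if $p=0$ and $d<n$},\\ d&\text{otherwise.}\end{cases}
\]
Let $\F$ be a finite family of monotone graphs in $\R^n$, each of dimension at most $d$.
Suppose that $\F_J$ is empty or a monotone graph whenever $1\le|J|\le h$. Then:
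\begin{enumerate}
\item[(i)] $\F_J$ is empty or a monotone graph for every non-empty $J\subset I$;
\item[(ii)] $K_p(\F)$ is $\lambda$-Leray. In particular, if $\dim\F_J\ge p$ whenever
$1\le|J|\le\lambda+1$, then $\F_I$ is a monotone graph of dimension at least $p$.
\end{enumerate}
For all $n,d,p$, the number $\lambda+1$ cannot be lowered, and neither can $h$ if $h\ge2$.
\end{theorem}

The case $d=n$ contains Theorem~\ref{th:old}, with monotonicity assumed for only $n$
sets at a time. For $d<n$ neither number depends on $n$. For example, for surfaces
in any $\R^n$, $n\ge3$, triples decide whether there is a common curve, whereas
quadruples are needed to decide whether there is a common point.

Now color the family. Let $I=I_1\sqcup\dots\sqcup I_c$, let $s_i=|I_i|$, and fix integers
$1\le r_i\le s_i$. For $\bk=(k_1,\dots,k_c)$ with $0\le k_i\le r_i$, a set $J\subset I$
has \emph{type} $\bk$ if $|J\cap I_i|=k_i$ for all $i$. Let $f_{\bk}(K)$ be the number of
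faces of type $\bk$ in a complex $K$. With the convention $\binom{-1}{0}=1$, put
\[
\Phi_\lambda(\bk)=\sum_{\substack{0\le\ell_i\le k_i\\ \ell_1+\dots+\ell_c\le\lambda}}\
\prod_{i=1}^c\binom{s_i-r_i+\ell_i-1}{\ell_i}\binom{r_i-\ell_i}{k_i-\ell_i}.
\]

\begin{theorem}\label{th:count}
Let $\F$ be as in Theorem~\ref{th:main}. Suppose that, for each $i$, no $r_i+1$ members
of color $i$ meet in dimension at least $p$. Then
\[
f_{\bk}(K_p(\F))\le\Phi_\lambda(\bk)\quad\text{for all }\bk.
\]
If $\lambda=d$, then for every choice of $c$, $s_i$ and $r_i$ there is such a family,
consisting of open convex polytopes in $\R^d\subset\R^n$, for which equality holds for
all $\bk$ simultaneously.
\end{theorem}

\begin{corollary}\label{cor:frac}
Let $\F$ be as in Theorem~\ref{th:main}, with $\lambda+1$ non-empty color classes.
Suppose that a fraction $\alpha>0$ of the tuples having one member of each color meet in
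dimension at least $p$. Then, for some $i$, at least
\[
\bigl(1-(1-\alpha)^{1/(d+1)}\bigr)s_i
\]
members of color $i$ intersect in a monotone graph of dimension at least $p$.
If $\lambda=d$, this constant is optimal.
\end{corollary}

The condition $\lambda=d$ covers the whole setting of Theorem~\ref{th:old}, and also every
$d$ when $p\ge1$. In the remaining case, $p=0$ and $d<n$, we obtain the exact Helly
number but do not determine the maximum of $f_{\bk}$.

\begin{remark}
For semi-monotone sets, Theorem~\ref{th:main} comes down to applying the nerve theorem,
and the Mayer--Vietoris argument behind Helly's topological theorem \cite{Helly}, to
coordinate slices. Passing to traces on a member of smaller dimension is an idea taken from
\cite{BGVHelly}. Together these give the Leray bound $\min(n,d+1)$. The improvement
to $d$ for $p\ge1$ needs a different argument (Lemma~\ref{lem:positive}). It fails for
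closed convex sets: in $\R^d$, the Helly number for meeting in positive dimension is $2d$
\cite{Katchalski}. Rao \cite{Rao} has a different dimensional refinement of the colorful
Helly theorem, which bounds the sum of the dimensions of the monochromatic intersections.

For convex sets and one color, Theorem~\ref{th:count} is the upper bound theorem of
Kalai \cite{Kalai} and Eckhoff \cite{Eckhoff}. For convex sets and several colors,
Bulavka, Goodarzi and Tancer \cite{BGT} proved a bound that is asymptotically sharp. It is
exact for $c=d+1$ and $\bk=(1,\dots,1)$, where it confirms a conjecture of Kim \cite{Kim},
but not in general. The colorful Helly theorem for Leray complexes is due to Kalai and
Meshulam \cite{KM}. McGinnis \cite{McGinnis} recently proved its optimal fractional
version, and found the sharp bound on every $f_{\bk}$ for $d$-Leray complexes, expressed as a
face number of an explicit $d$-collapsible complex.

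Both bounds being sharp, $\Phi_d(\bk)$ has the same value as his. So the inequality in
Theorem~\ref{th:count} follows from Theorem~\ref{th:main} and his result; we include a
short direct proof, which yields the closed formula. However, his extremal complex need not
be a nerve of convex sets in $\R^d$. For $d=1$, $c=3$, $s_i=2$, $r_i=1$, its graph is
the $3$-sun, which is not an interval graph. The new part of Theorem~\ref{th:count}, beyond
Theorem~\ref{th:main}, is the geometric construction. Since nerves of convex sets
in $\R^d$ are $d$-Leray \cite{Wegner}, it shows that $\Phi_d(\bk)$ is the exact
maximum for arbitrary convex sets too.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:helly}

Fix an o-minimal expansion of the real field. A \emph{coordinate subspace} $T\subset\R^n$ is
a span of standard basis vectors, and $\rho_T$ is the orthogonal projection onto it.
An \emph{affine coordinate subspace} is a translate of a coordinate subspace.
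We use the same definition of monotonicity as \cite{BGVHelly}.

\begin{definition}
A definable set $\bF\subset\R^n$ is a \emph{monotone graph} of dimension $m$ if:
\begin{enumerate}
\item[(M1)] for some $m$-dimensional coordinate subspace $T$, it is the graph of a bounded
continuous map from a non-empty bounded open subset of $T$ to $T^\perp$;
\item[(M2)] for every coordinate subspace $T'$, the map $\rho_{T'}$ is injective on $\bF$ if
and only if $\dim\rho_{T'}(\bF)=m$;
\item[(M3)] its intersection with each affine coordinate subspace is connected or empty.
\end{enumerate}
For $m=0$ these are the points, and for $m=n$ the non-empty semi-monotone sets.
We call a family $\F$ \emph{good} if $\F_J$ is empty or a monotone graph for every
non-empty $J$.
\end{definition}

\begin{theorem}[{\cite[Theorem 13 and Corollary 7]{BGV2012}}]\label{th:cell}
A monotone graph of dimension $m$ is homeomorphic to $(0,1)^m$. Its intersection with an
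affine coordinate subspace is empty or a monotone graph.
\end{theorem}

By invariance of domain, a monotone graph contained in another one of the same dimension is
open in it. We also use that an $m$-manifold without compact components has no homology
in degrees $j\ge m$ \cite[Proposition 3.29]{Hatcher}. In particular,
\begin{equation}\label{eq:vanish}
\rH_j(U)=0\quad\text{for $j\ge m$, if $U$ is open in a monotone graph of dimension $m$.}
\end{equation}
For the nerve theorem and Quillen's fiber theorem see \cite[Section 10]{Bjorner}.

\begin{lemma}\label{lem:open}
Let $U$ be a non-empty definable open subset of a monotone graph $M$. If $U$ satisfies
{\rm(M3)}, then $U$ is a monotone graph.
\end{lemma}

\begin{proof}
Property (M1) is inherited, with the same dimension $m$. If $\rho_{T'}$ is injective on $U$,
then $\dim\rho_{T'}(U)=m$ by definability. Conversely, if $\dim\rho_{T'}(U)=m$, then
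$\dim\rho_{T'}(M)=m$, so $\rho_{T'}$ is injective on $M$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\F$ be a finite family of definable subsets of a monotone graph $M$ of dimension $m$.
If $\F_J$ is empty or a monotone graph whenever $1\le|J|\le m$, then $\F$ is good.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$ and $\F_J\neq\emptyset$.
If $\dim\bF_v<m$ for some $v\in J$, apply the induction hypothesis to the subsets
$\bF_i\cap\bF_v$ of $\bF_v$. This is possible because an intersection of at most $m-1$ of
them is an intersection of at most $m$ members of $\F$.

Otherwise all $\bF_i$, $i\in J$, are open in $M$, and by Lemma~\ref{lem:open} it remains to check
(M3). Let $S$ be an affine coordinate subspace meeting $\F_J$. The sets $U_i=\bF_i\cap S$,
$i\in J$, have a common point and are open in the monotone graph $M\cap S$, whose dimension is
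at most $m$. We show by induction on $t$ that any $t$ of them have acyclic intersection. For
$t\le m$ this follows from Theorem~\ref{th:cell}. Let $t>m$, and call the sets $U_1,\dots,U_t$.
All intersections of fewer than $t$ of them are acyclic, so iterating the Mayer--Vietoris
sequence gives
\[
\rH_j(U_1\cap\dots\cap U_t)\cong\rH_{j+t-1}(U_1\cup\dots\cup U_t)\qquad(j\ge0).
\]
The right side vanishes by \eqref{eq:vanish}. Hence $\F_J\cap S$ is connected.
\end{proof}

\begin{lemma}\label{lem:leray}
Let $\F$ be a good family.
\begin{enumerate}
\item[(a)] If all members lie in a monotone graph $M$ of dimension $m$, then $K_p(\F)$ is
$m$-Leray.
\item[(b)] If all members have dimension at most $d$, then the link of each vertex of $K_p(\F)$
is $d$-Leray, and $K_p(\F)$ is $(d+1)$-Leray.
\end{enumerate}
\end{lemma}

\begin{proof}
Subfamilies of $\F$ are good, so it suffices to bound the homology of $K=K_p(\F)$ itself.
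Discard the members of dimension less than $p$, and use induction on $|I|$. The link $K^v$ of a
vertex $v$ is the complex $K_p$ of the good family $(\bF_i\cap\bF_v)_{i\ne v}$, which lies in
$\bF_v$. There is an exact sequence
\begin{equation}\label{eq:link}
\rH_j(K\setminus v)\longrightarrow\rH_j(K)\longrightarrow\rH_{j-1}(K^v).
\end{equation}

(a) If $\dim\bF_v<m$ for some $v$, both outer groups vanish for $j\ge m$ by induction.
Otherwise all members are open in $M$, and $K$ is their nerve. By the nerve theorem it has the
homology of their union, and \eqref{eq:vanish} applies.

(b) The links are $d$-Leray by (a). The rest follows from \eqref{eq:link} by induction.
\end{proof}

The next lemma saves one degree when $p\ge1$. The idea is to assemble $K_p(\F)$ from pieces of the
form (simplex)$\times$(manifold), each of total dimension at most $d$, in which the manifold has no
compact component.

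\begin{lemma}\label{lem:positive}
Let $1\le p\le d$, and let $\F$ be a good family whose members have dimension at most $d$. Then
$K_p(\F)$ is $d$-Leray.
\end{lemma}

\begin{proof}
Again it suffices to show that $\HH_j(K_p(\F))=0$ for $j\ge d$. Let $P$ be the poset of non-empty
faces, and put $\delta(J)=\dim\F_J$. Write $[X]_x$ for the germ of a set $X$ at $x$. For
$J,J'\in P$ and $x\in\F_J\cap\F_{J'}$, invariance of domain gives
\begin{equation}\label{eq:germ}
[\F_J]_x\subset[\F_{J'}]_x\quad\Longleftrightarrow\quad\delta(J\cup J')=\delta(J).
\end{equation}
Thus inclusion of germs does not depend on the common point $x$, and comparable germs of equal
dimension coincide.

\begin{enumerate}
\item \emph{A larger complex.}
Let $L$ be the complex with vertex set $P$ in which $A\subset P$ is a face if the sets $\F_J$,
$J\in A$, have a common point at which their germs are linearly ordered by inclusion. By
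\eqref{eq:germ}, this then holds at every common point. For a non-empty face $A$, the germ of
$\F_{\bigcup A}$ is the smallest of these germs, so $\bigcup A\in P$.

The map $A\mapsto\bigcup A$ preserves order. The preimage of $\{J'\in P\mid J'\subset J\}$ is the
face poset of the subcomplex of $L$ induced on this set. That subcomplex is a cone with apex $J$,
as one sees by taking germs at a point of $\F_J$. By Quillen's fiber theorem, $L$ is homotopy
equivalent to $K_p(\F)$.

\item \emph{A filtration.}
Let $L_b\subset L$ consist of the faces on which $\delta$ takes at most $b+1$ values. Let
$E=\{e_0>\dots>e_b\}$ be a subset of $\{p,\dots,d\}$. A face $A$ with $\delta(A)=E$ splits into
non-empty parts $A_i=\{J\in A\mid\delta(J)=e_i\}$. Denote by $\Delta(A_i)$ the simplex with
vertex set $A_i$. The cells $\Delta(A_0)\times\dots\times\Delta(A_b)$, for all such $A$, form a
subcomplex $Z_E$ of a product of simplices.

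The cell of $A$ has dimension $\dim A-b$. Modulo $L_{b-1}$, the boundary of $A$ is the cellular
boundary of this cell, up to the choice of orientations. Therefore
\[
\HH_j(L_b,L_{b-1})\cong\bigoplus_{|E|=b+1}\HH_{j-b}(Z_E).
\]
Since $b+e_b\le d$, it suffices to prove that $Z_E$ has no homology in degrees at least $e_b$.
Fix $E$ and write $e=e_b$. Note that $e\ge p\ge1$.

\item \emph{A manifold of flags of germs.}
For a vertex $v=(J_0,\dots,J_b)$ of $Z_E$, let $G_v=\F_{J_0\cup\dots\cup J_b}$. This is a monotone
graph of dimension $e$. Put
\[
U_v=\bigl\{(x,[\F_{J_0}]_x,\dots,[\F_{J_b}]_x)\mid x\in G_v\bigr\},\qquad Y=\bigcup_vU_v,
\]
and let $\pi:Y\to\R^n$ be the projection to $x$. It maps $U_v$ bijectively onto $G_v$.

Several sets $U_v$ have a common point if and only if the corresponding vertices lie in one cell
of $Z_E$. In that case, by \eqref{eq:germ}, $\pi$ maps $\bigcap U_v$ onto the whole of
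$\bigcap G_v$. The latter is a monotone graph of dimension $e$, hence is contractible and open in each of these
$G_v$. So the charts $U_v\cong G_v$ define a topology on $Y$, for which $\pi$ is continuous.

Points with different images under $\pi$ have disjoint neighborhoods. If distinct points
$y\in U_v$ and $y'\in U_w$ have the same image, then $U_v\cap U_w=\emptyset$, since otherwise
$U_v$ and $U_w$ would agree over all of $G_v\cap G_w$. Thus $Y$ is a Hausdorff $e$-manifold.

By the nerve theorem, $Y$ is homotopy equivalent to the nerve $N$ of the cover $(U_v)$. The
complex $N$ arises from $Z_E$ by replacing each cell with the simplex on its vertices. The cover
of $Z_E$ by its cells and the cover of $N$ by these simplices have the same nerve, and all their
non-empty intersections are contractible. Hence $Z_E$ is homotopy equivalent to $Y$.

\item \emph{There is no compact component.}
Let $Y_0$ be a component of $Y$ and let $U_v\subset Y_0$. By (M1), $\rho_T$ is injective on $G_v$
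for some $e$-dimensional coordinate subspace $T$. If $U_w$ meets $U_v$, then $\rho_T(G_w)$ contains
the $e$-dimensional set $\rho_T(G_v\cap G_w)$. By (M2), $\rho_T$ is injective on $G_w$ too.
Continuing along chains of charts, we see that $\rho_T\circ\pi:Y_0\to T$ is locally injective, and
therefore open. Since $\dim T\ge1$, its image is not compact, and so neither is $Y_0$.
It follows that $\HH_j(Z_E)\cong\HH_j(Y)=0$ for $j\ge e$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]\mbox{}
\begin{enumerate}
\item We first prove (i). If $d=n$, apply Lemma~\ref{lem:local} with $M$ a large open cube. If $d<n$,
then $h=d+1$. Given $J$, choose $v\in J$ and apply Lemma~\ref{lem:local} to the subsets
$\bF_i\cap\bF_v$ of $M=\bF_v$.

\item The Leray bound in (ii) is Lemma~\ref{lem:leray}(a) if $d=n$, Lemma~\ref{lem:positive} if
$p\ge1$, and Lemma~\ref{lem:leray}(b) otherwise. A minimal non-face $W$ induces the boundary of a
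simplex, which has reduced homology in degree $|W|-2$. Hence $|W|\le\lambda+1$, which gives the
rest of (ii).

\item We next show that $\lambda+1$ is optimal. If $\lambda=d$, take thin open convex polyhedral
neighborhoods of the $d+1$ facets of a simplex in $\R^d$. If $\lambda=d+1$, take the $d+2$ facet
hyperplanes of a simplex in $\R^{d+1}\subset\R^n$, intersected with a large open cube. In both
cases the family is good, any $\lambda$ members meet in dimension at least $p$, and the total
intersection is empty.

\item Finally, we show that $h$ is optimal when $h\ge2$. Let $\prec$ stand for $<$ if $d=n$, and
for $=$ if $d<n$. Let $g$ be an increasing piecewise linear homeomorphism of $[0,1]$ for which
$\{t\in(0,1)\mid t\prec g(t)\}$ is non-empty and disconnected. In $(0,1)^h\subset\R^n$ consider
the $d$-dimensional sets
\[
\bF_j=\{x_j\prec x_{j+1}\}\quad(1\le j<h),\qquad \bF_h=\{x_h\prec g(x_1)\}.
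\]
Omit one set $\bF_j$, and substitute $x_i=g(x_i')$ for all $i>j$. The remaining sets become
convex and relatively open, and they have a common point. Such a substitution preserves
(M1)--(M3). Hence every proper subfamily intersects in a monotone graph. The intersection of all
$h$ sets projects onto $\{t\in(0,1)\mid t\prec g(t)\}$, so it is non-empty and disconnected.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
For $d=n\ge2$, lowering $h$ destroys the Helly property altogether. Divide $(0,1)$ into $N$ equal
open intervals. Choose $g_1,\dots,g_N$ as above, fixing the division points, with $g_a(t)<t$ on the
$a$-th interval and $g_a(t)>t$ on the others. Replace $\bF_n$ by the $N$ sets $\{x_n<g_a(x_1)\}$.
A minimum of several $g_a$ is again an increasing homeomorphism, so any $n-1$ members still intersect
in a monotone graph. Every proper subfamily has a common point, but the whole family does not.
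\end{remark}

\section{Proof of Theorem \ref{th:count}}

We begin with the upper bound, which is McGinnis's \cite{McGinnis} in a different form. As in
\cite{Floystad,McGinnis}, we use the regularity of the face ring, but we do not need generic initial
ideals.

\begin{lemma}\label{lem:upper}
Let $K$ be a $\lambda$-Leray complex on $I$ in which no face has more than $r_i$ elements of $I_i$,
for each $i$. Then $f_{\bk}(K)\le\Phi_\lambda(\bk)$.
\end{lemma}

\begin{proof}
Identify $I$ with a set of positive integers. Let $S=\Q[x_a\mid a\in I]$, graded by the number of
variables of each color. Write $x^J=\prod_{a\in J}x_a$, and let $R=S/(x^J\mid J\notin K)$.
By Hochster's formula \cite{Hochster}, the Leray condition says that the Castelnuovo--Mumford
regularity of $R$ is at most $\lambda$. Put
\[
\theta_{i,j}=\sum_{a\in I_i}a^{j-1}x_a\qquad(1\le j\le s_i).
\]
By Vandermonde's determinant, for each $A\subset I_i$ the forms $\theta_{i,1},\dots,\theta_{i,|A|}$
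restrict to a basis of the linear forms in the variables $x_a$, $a\in A$.

Let $S'\subset S$ be the polynomial ring generated by the $\theta_{i,j}$ with $j\le r_i$. It maps onto
$\Q[x_a\mid a\in J]$ for each face $J$, and $R$ embeds in the product of these rings. So $R$ is a
finite $S'$-module. Its regularity over $S'$ equals its regularity over $S$, since both are computed
from the same local cohomology \cite[Chapter 4]{Eisenbud}. Hence $R$ is generated over $S'$ in degrees
at most $\lambda$. Consequently the graded piece $R_{\bk}$ is spanned by those monomials of multidegree
$\bk$ in the $\theta_{i,j}$ that have at most $\lambda$ factors with $j>r_i$.

For each face $J$ of type $\bk$, choose $\xi_J\in\Q^I$ with support exactly $J$, such that
$\theta_{i,j}(\xi_J)=0$ for all $i$ and all $j<k_i$. This is possible by the Vandermonde property. Evaluation
at these points is a linear map $R_{\bk}\to\Q^{f_{\bk}(K)}$. It is onto, because for faces $J,J'$ of type
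$\bk$ we have $x^J(\xi_{J'})\ne0$ exactly when $J=J'$. It kills every monomial containing some
$\theta_{i,j}$ with $j<k_i$.

It remains to count the other spanning monomials. Suppose that $\ell_i$ factors of color $i$ have
$j>r_i$. They can be chosen in $\binom{s_i-r_i+\ell_i-1}{\ell_i}$ ways. The other $k_i-\ell_i$ factors of
color $i$ have $k_i\le j\le r_i$, and can be chosen in $\binom{r_i-\ell_i}{k_i-\ell_i}$ ways. The total is
$\Phi_\lambda(\bk)$.
\end{proof}

The extremal family is built from one gadget for each color. The gadget is modelled on the
arrangement of tropical hyperplanes dual to the staircase triangulation of a product of simplices,
cf.\ \cite{DS}.

\begin{definition}
Let $m\ge0$, $r\ge1$ and $\emptyset\ne T\subset\{0,\dots,r\}$. A set $J\subset[m+r]$ is
\emph{$T$-admissible} if there is a non-decreasing map $\sigma:[m]\to T$ such that
$u+\sigma(u)\notin J$ for all $u\in[m]$.
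\end{definition}

Admissibility is preserved when $T$ is enlarged. Every $J$ with $|J|\le r$ is
$\{0,\dots,r\}$-admissible: choose $a_1<\dots<a_m$ outside $J$ and put $\sigma(u)=a_u-u$.

\begin{lemma}\label{lem:walk}
If $|T|=\ell+1$ and $k\le r$, then the number of $T$-admissible $k$-element sets is
\[
\sum_{j=0}^{\min(\ell,k)}\binom{m+j-1}{j}\binom{r-j}{k-j}.
\]
\end{lemma}

\begin{proof}
Let $T=\{t_0<\dots<t_\ell\}$. Starting from $(u,j)=(1,0)$, and as long as $u\le m$ and $j\le\ell$,
inspect the number $u+t_j$. If it belongs to $J$ (a hit), increase $j$ by one. Otherwise (a miss),
increase $u$ by one.

If the procedure reaches $u=m+1$, its misses define a map $\sigma$ as required. Conversely, if such a map
$\sigma$ exists, then $t_j\le\sigma(u)$ at every inspection, and a hit forces $t_j<\sigma(u)$. So the
procedure reaches $u=m+1$.

There are $\binom{m+j-1}{j}$ successful runs with exactly $j$ hits. The inspected numbers strictly
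increase, so such a run prescribes $J$ at exactly $m+j$ places. The other $k-j$ elements of $J$ are
arbitrary among the remaining $r-j$ places.
\end{proof}

\begin{lemma}\label{lem:cones}
There are open convex polyhedral cones $C_1,\dots,C_{m+r}\subset\R^{r+1}$ such that:
\begin{enumerate}
\item[(a)] no vector with non-negative coordinates lies in more than $r$ of them;
\item[(b)] if $J$ is $T$-admissible, then some non-negative vector $y=(y_0,\dots,y_r)$ with support
exactly $T$ lies in $C_a$ for all $a\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=(r+2)^2$. Define $C_a$ by the inequalities
\begin{equation}\label{eq:cone}
(r+1)\,q^{ut}y_t<\sum_{t'=0}^r q^{ut'}y_{t'}
\qquad\text{for all $u\in[m]$, $0\le t\le r$ with $u+t=a$.}
\end{equation}

(a) Given $y\ge0$, let $\sigma(u)$ be the least $t$ maximizing $q^{ut}y_t$. The map $\sigma$ is
non-decreasing, so the $m$ numbers $u+\sigma(u)$ are distinct. Inequality \eqref{eq:cone} fails for
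$t=\sigma(u)$, so $y\notin C_{u+\sigma(u)}$ for each $u$.

(b) Let $\sigma$ witness admissibility. Put $b_t=\frac12+|\{u\mid\sigma(u)<t\}|$. Let
$y_t=q^{-(b_1+\dots+b_t)}$ for $t\in T$, and $y_t=0$ otherwise. We have $u-b_t\ge\frac12$ if
$t\le\sigma(u)$, and $u-b_t\le-\frac12$ if $t>\sigma(u)$. Hence
\[
q^{u\sigma(u)}y_{\sigma(u)}\ge(r+2)\,q^{ut}y_t\qquad\text{for all }t\ne\sigma(u),
\]
and the left side is positive. So \eqref{eq:cone} holds whenever $t\neq\sigma(u)$, in particular
whenever $u+t\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
The inequality follows from Theorem~\ref{th:main} and Lemma~\ref{lem:upper}. Now let $\lambda=d$, so that
$d\ge1$. We construct the extremal family in three steps.
\begin{enumerate}
\item \emph{The sets.}
Identify $I_i$ with $[s_i]$. Let $C_{i,a}\subset\R^{r_i+1}$, $a\in[s_i]$, be the cones of
Lemma~\ref{lem:cones} for $r=r_i$ and $m=s_i-r_i$. For a large number $Q$, define linear maps
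$\pi_i:\R^{d+1}\to\R^{r_i+1}$ by
\[
\pi_i(z_0,\dots,z_d)_t=\sum_{j\equiv t\ (\mathrm{mod}\ r_i+1)}Q^{ij}z_j\qquad(0\le t\le r_i).
\]
Let $\Delta=\{z\mid z_j>0,\ \sum z_j=1\}$, regarded as an open simplex in $\R^d$, and put
$\bF_{i,a}=\Delta\cap\pi_i^{-1}(C_{i,a})$. These are open convex polytopes, and by
Lemma~\ref{lem:cones}(a) no $r_i+1$ of color $i$ have a common point. Non-empty intersections have
dimension $d$, so $K_p(\F)$ is the nerve of this family $\F$. It remains to show that
$f_{\bk}(K_0(\F))\ge\Phi_d(\bk)$ for all $\bk$. This also shows that every $\bF_{i,a}$ is non-empty,
since $\Phi_d(\bk)=s_i$ when $\bk$ is the $i$-th unit vector.

\item \emph{The subfamilies.}
Let $J=J_1\sqcup\dots\sqcup J_c$ have type $\bk$. Put $j_0=0$, and for $i=1,\dots,c$ proceed as follows.
Let $\ell_i\in\{0,\dots,r_i\}$ be least such that $J_i$ is $T_i$-admissible, where $T_i$ is the set of
residues modulo $r_i+1$ of
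\[
j_{i-1},\ j_{i-1}+1,\ \dots,\ j_{i-1}+\ell_i .
\]
Then put $j_i=j_{i-1}+\ell_i$.

The set $T_i$ has $\ell_i+1$ elements and grows with $\ell_i$. By Lemma~\ref{lem:walk}, whatever the
value of $j_{i-1}$, exactly
\[
\binom{s_i-r_i+\ell_i-1}{\ell_i}\binom{r_i-\ell_i}{k_i-\ell_i}
\]
choices of $J_i$ give a prescribed $\ell_i\le k_i$, and none gives $\ell_i>k_i$. So exactly $\Phi_d(\bk)$
sets $J$ of type $\bk$ satisfy $j_c\le d$.

\item \emph{A common point.}
Suppose that $j_c\le d$. By Lemma~\ref{lem:cones}(b), choose a non-negative vector $y^{(i)}$ with support
$T_i$ that lies in $C_{i,a}$ for all $a\in J_i$. Read its subscripts modulo $r_i+1$. Define a positive
vector $z$ by $z_0=1$ and
\[
\frac{z_j}{z_{j-1}}=
\begin{cases}
Q^{-i}\,y^{(i)}_j/y^{(i)}_{j-1}&\text{if }j_{i-1}<j\le j_i,\\
Q^{-c-1}&\text{if }j_c<j\le d.
\end{cases}
\]
Fix $i$, and consider the ratio of $Q^{ij}z_j$ to the preceding term $Q^{i(j-1)}z_{j-1}$ as $Q\to\infty$.
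It tends to infinity for $j\le j_{i-1}$, equals $y^{(i)}_j/y^{(i)}_{j-1}$ for $j_{i-1}<j\le j_i$, and
tends to zero for $j>j_i$. So the terms with $j_{i-1}\le j\le j_i$ dominate all the others, and they are
proportional to the non-zero coordinates of $y^{(i)}$. Therefore a positive multiple of $\pi_i(z)$
converges to $y^{(i)}$.

The cones are open, so for large $Q$ the point $z/\sum z_j$ lies in $\bF_{i,a}$ for all $i$ and all
$a\in J_i$. There are finitely many sets $J$, so one value of $Q$ serves for all of them and for all
$\bk$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frac}]
Suppose first that $\lambda=d$. Let $r_i\ge1$ be the largest size of a face of $K_p(\F)$ contained in $I_i$. By
Theorem~\ref{th:count},
\[
\alpha\prod_{i=1}^{d+1}s_i\le\Phi_d(1,\dots,1)=\prod_{i=1}^{d+1}s_i-\prod_{i=1}^{d+1}(s_i-r_i).
\]
Hence $1-r_i/s_i\le(1-\alpha)^{1/(d+1)}$ for some $i$, and Theorem~\ref{th:main}(i) shows that the
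corresponding intersection is a monotone graph. The extremal families with all $s_i$ equal and all $r_i$
equal show that the constant is optimal.

If $\lambda=d+1$, choose a vertex $v$ of the last color such that at least a fraction $\alpha$ of the
colorful tuples containing $v$ are faces. Its link is $d$-Leray by Lemma~\ref{lem:leray}(b). Apply
Lemma~\ref{lem:upper} to this link and the first $d+1$ colors, and conclude as before.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:local} and~\ref{lem:leray}(a) also cover the extension suggested at the end of
\cite{BGVHelly}, in which $\R^n$ is replaced by a fixed monotone graph.

For bounded definable open sets, the hypothesis of Theorem~\ref{th:main} can be weakened further. It
suffices that $\F_J\cap S$ be connected or empty for every affine coordinate subspace $S$ and every $J$
with $1\le|J|\le\dim S$. Indeed, assume that all intersections have connected or empty slices in dimensions below
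$\dim S$. Then the sets $\F_J\cap S$ with $|J|\le\dim S$ are empty or monotone graphs, and
Lemma~\ref{lem:local}, applied to a large cube in $S$, gives the same for all $J$.

We leave open the maximum of $f_{\bk}$ for $p=0$ and $d<n$, where $\Phi_{d+1}(\bk)$ is not always attained
(already for $d=0$). We also do not know whether $K_p(\F)$ is always $\lambda$-collapsible in the sense of
Wegner \cite{Wegner}.
\end{remark}

\end{document}
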